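\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The rectification threshold in prime fields]{On the rectification threshold for polynomial relations in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an asymptotic formula, valid for almost all primes $p$, for the largest $n$ such that every set of $n$ residues modulo $p$ satisfies exactly the same polynomial relations of bounded length and degree as some set of complex numbers.
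\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
A small subset of the prime field $\F_p$ can often be replaced by a set in characteristic zero, where order, topology and analysis are available. For linear relations this is the rectification principle of additive combinatorics, and its range is well understood: it applies to all sets of size up to a constant multiple of $\log p$, and no further, see Bilu, Lev and Ruzsa~\cite{BLR} and Lev~\cite{Lev}.

Questions about incidences, or about sums and products, involve both field operations. Throughout the paper we fix integers $k\ge 3$ and $t\ge 2$. Following Grosu~\cite{Gro}, we call a polynomial with integer coefficients \emph{$(k,t)$-bounded}, or just \emph{bounded}, if its degree is at most $t$ and the absolute values of its coefficients add up to at most $k$.

A set $A=\{a_1,\ldots,a_n\}\subseteq\F_p$ is \emph{rectifiable} if there is a map $\varphi:A\to\C$ such that
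\begin{equation}
\label{eq: rect}
f(a_1,\ldots,a_n)=0\quad\Longleftrightarrow\quad f(\varphi(a_1),\ldots,\varphi(a_n))=0
\end{equation}
for every bounded $f\in\Z[X_1,\ldots,X_n]$. Such a map is injective. A bounded polynomial stays bounded when some of its variables are identified, so~\eqref{eq: rect} extends to all tuples of elements of $A$, with repetitions allowed. For example, when $(k,t)=(4,2)$, the sets $A$ and $\varphi(A)$ have equally many pairwise sums and equally many pairwise products.

We denote by $R(p)=R_{k,t}(p)$ the largest $n$ for which all subsets of $\F_p$ with at most $n$ elements are rectifiable, and call it the \emph{rectification threshold}.

Vu, Wood and Wood~\cite{VWW} have shown how to map finite configurations from $\C$ to suitable prime fields, and have asked whether one can go in the opposite direction. Grosu~\cite{Gro} has answered this by proving that
\begin{equation}
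\label{eq: Grosu}
R(p)\gg\log\log\log p,
\end{equation}
see also~\cite{Tao} for a qualitative version. On the other hand, a short computation of the integer $p$ produces a small set which is not rectifiable. The binary expansion gives $R(p)=O(\log p)$, and the estimate of Moreira~\cite{Mor} for the cost of computing integers (see also~\cite{dMS}) gives
\begin{equation}
\label{eq: Moreira}
R(p)\le(1+o(1))\frac{\log p}{\log\log p}.
\end{equation}
There are almost two exponentials between~\eqref{eq: Grosu} and~\eqref{eq: Moreira}. The true size of $R(p)$ is left open in~\cite{Gro}, and we are not aware of any infinite set of primes on which even its order of magnitude has been found.

\subsection{New results}
We determine $R(p)$ asymptotically for almost all primes. It turns out that for these primes neither~\eqref{eq: Grosu} nor~\eqref{eq: Moreira} is sharp.

\begin{theorem}
\label{thm: main}
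Let $k\ge3$ and $t\ge2$ be fixed.
\begin{enumerate}
\item[(i)] As $p\to\infty$ through all primes,
\[
R(p)\le\frac{1+o(1)}{kt-2}\cdot\frac{\log p}{\log\log p}.
\]
\item[(ii)] For any fixed $\varepsilon\in(0,1)$, all but at most $x^{1-\varepsilon+o(1)}$ primes $p\le x$ satisfy
\[
R(p)\ge\frac{1-\varepsilon}{kt-2}\cdot\frac{\log p}{\log\log p}.
\]
\end{enumerate}
In particular, along a set of primes of relative density one,
\[
R(p)\sim\frac{\log p}{(kt-2)\log\log p}.
\]
\end{theorem}

For an arbitrary prime we remove one logarithm from~\eqref{eq: Grosu}. The resulting bound, including its leading constant, is optimal if there are infinitely many Mersenne primes.

\begin{theorem}
\label{thm: all}
As $p\to\infty$ through all primes,
\[
R(p)\ge\frac{\log\log p}{\log t}-O(\log\log\log p).
\]
For primes of the form $p=2^m-1$ we also have
\[
R(p)\le(1+o(1))\frac{\log\log p}{\log t}.
\]
\end{theorem}

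Controlling the exceptional primes of one polynomial system by a height estimate is a standard technique, see~\cite{DOSS,KPS}, and it has been applied to additive combinatorics in $\F_p$ by Kerr, Mello and Shparlinski~\cite{KMS}. The lower bound of Theorem~\ref{thm: all} is a direct application of it. Theorem~\ref{thm: main} requires two further ingredients: a count over all systems that gains a factorial from the order of the equations and another from the order of the variables, and a computation of $p$ that matches this count.

In Section~\ref{sec: back} we recall what we need about heights. Section~\ref{sec: proof} is devoted to Theorem~\ref{thm: main}, and it is followed by a remark on the exceptional primes. An auxiliary covering lemma is proved in Appendix~\ref{app: cover}, and Theorem~\ref{thm: all} in Appendix~\ref{app: all}.

All logarithms are natural. The constants implied by $O$, $\ll$ and $\gg$ may depend on $k$ and $t$, and also on the parameter $u$ introduced in Section~\ref{sec: digits}.

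\section{Background from arithmetic intersection theory}
\label{sec: back}

\subsection{Degrees and heights of cycles}
An integral closed subscheme $W$ of $\PP^n_\Z$ is either \emph{horizontal}, that is, the closure of an irreducible subvariety of $\PP^n_\Q$, or \emph{vertical}, that is, an irreducible subvariety of $\PP^n_{\F_p}$ for some prime $p$. In the latter case we say that $W$ \emph{lies over} $p$. In both cases $\deg W$ is the degree of the corresponding variety. By $\dim W$ we mean the Krull dimension, so $\dim\PP^n_\Z=n+1$, and $\dim W\ge1$ when $W$ is horizontal.

For an effective cycle $Z=\sum m_WW$ we write $\deg_\Q Z$ for the sum of $m_W\deg W$ over its horizontal components, and $h(Z)=\sum m_Wh(W)$ for its Faltings height with respect to the Fubini--Study metric. The following facts are due to Bost, Gillet and Soul\'e~\cite[Sections~3.1--3.3]{BGS}.

\begin{lemma}
\label{lem: BGS}
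Let $W$ be an integral closed subscheme of $\PP^n_\Z$.
\begin{enumerate}
\item[(a)] We have $h(W)\ge0$. If $W$ lies over $p$, then $h(W)=\deg W\log p$.
\item[(b)] We have $h(\PP^n_\Z)=\frac12\sum_{i=1}^n\sum_{j=1}^i 1/j\le n^2$.
\item[(c)] Let $W$ be horizontal and let $F\in\Z[X_0,\ldots,X_n]$ be a form of degree $t$ that does not vanish identically on $W$. Then the effective cycle $\dv(F|_W)$ satisfies
\begin{align*}
\deg_\Q\dv(F|_W)&\le t\deg W,\\
h(\dv(F|_W))&\le t\,h(W)+\deg W\log\|F\|_1,
\end{align*}
where $\|F\|_1$ is the sum of the absolute values of the coefficients of $F$.
\end{enumerate}
\end{lemma}

In~\cite{BGS} the difference $h(\dv(F|_W))-t\,h(W)$ is expressed as the integral of $\log(|F(z)|/\|z\|_2^t)$ against a positive measure of mass $\deg W$ on $W(\C)$. The form stated in~(c) follows because $|F(z)|\le\|F\|_1\|z\|_2^t$. We also recall that the components of $\dv(F|_W)$ are those of $W\cap\{F=0\}$, and that all of them have dimension $\dim W-1$.

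Next we need a well-known estimate for the number of points of a grid on a variety.

\begin{lemma}
\label{lem: grid}
Let $W$ lie over $p$ and let $A\subseteq\F_p$ be nonempty. Then $W$ contains at most $(\#A)^{\dim W}\deg W$ points $(1:a_1:\cdots:a_n)$ with $a_1,\ldots,a_n\in A$.
\end{lemma}

\begin{proof}
It is enough to treat an irreducible variety over $\overline{\F}_p$ which is not contained in $\{X_0=0\}$. We use induction on its dimension, the case of a point being clear. In positive dimension, some function $X_i/X_0$ is not constant on $W$. Each of the $\#A$ hyperplanes $X_i=aX_0$, $a\in A$, then cuts $W$ in varieties of dimension $\dim W-1$ whose degrees add up to at most $\deg W$, and the induction hypothesis applies to them.
\end{proof}

\subsection{Sets of polynomials and their associated cycles}
Let $\cF_n$ be the set of nonzero bounded polynomials in $X_1,\ldots,X_n$. Each of them is a sum of at most $k$ monomials taken with signs, so
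\begin{equation}
\label{eq: Fn}
\#\cF_n\le\bigl(2(n+1)^t+1\bigr)^k\ll n^{kt}.
\end{equation}
We fix a linear order on $\cF_n$. With $f\in\cF_n$ we associate the form $F=X_0^tf(X_1/X_0,\ldots,X_n/X_0)$, and we say that $f$ \emph{vanishes on} $W$ if $F$ vanishes identically on $W$.

For a set $S=\{f_1<\cdots<f_r\}\subseteq\cF_n$, we define effective cycles $Z_0,\ldots,Z_r$ as follows.
\begin{itemize}
\item We put $Z_0=\PP^n_\Z$.
\item If $Z_{i-1}=\sum m_WW$, then $Z_i=\sum m_W\dv(F_i|_W)$, where the second sum is restricted to the horizontal $W$ on which $f_i$ does not vanish.
\end{itemize}
We write $Z(S)=Z_r$. Every component of $Z(S)$ has dimension $n+1-r$.

\begin{lemma}
\label{lem: height}
If $\#S=r$, then $h(Z(S))\le t^r(n^2+r\log k)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: BGS}(c), $\deg_\Q Z_i\le t^i$. The components discarded at each step have nonnegative height, so
\[
h(Z_i)\le t\,h(Z_{i-1})+t^{i-1}\log k .
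\]
The bound follows by induction from $h(Z_0)\le n^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}
\label{sec: proof}

\subsection{Outline}
The argument has three parts:
\begin{itemize}
\item every ordering of a non-rectifiable set is a point of a vertical component of some $Z(S)$, see Lemma~\ref{lem: witness};
\item one component accounts for few orderings, which bounds the number of primes with a small threshold, see Lemma~\ref{lem: count};
\item every large prime $p$ can be computed so that a typical step produces about $(kt-2)\log_2\log p$ of its bits by means of one bounded relation, see Lemmas~\ref{lem: step} and~\ref{lem: short}.
\end{itemize}

\subsection{Non-rectifiable sets and vertical components}

\begin{lemma}
\label{lem: witness}
Let $a_1,\ldots,a_n$ be the elements of a non-rectifiable subset of $\F_p$, listed in any order. Then there is a set $S\subseteq\cF_n$ with $1\le\#S\le n+1$ such that the point $\xi=(1:a_1:\cdots:a_n)$ belongs to a component of $Z(S)$ lying over $p$.
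\end{lemma}

\begin{proof}
Let $\cF(\xi)$ be the set of $f\in\cF_n$ with $f(a_1,\ldots,a_n)=0$. We construct integral closed subschemes $W_0\supset W_1\supset\cdots$ containing $\xi$, starting with $W_0=\PP^n_\Z$.

Suppose that $W_i$ is horizontal. Its function field is finitely generated over $\Q$, and so can be embedded in $\C$. Since $\xi\in W_i$, the ratios $X_j/X_0$ belong to this field. Let $b_1,\ldots,b_n\in\C$ be their images. A polynomial $f\in\cF_n$ satisfies $f(b_1,\ldots,b_n)=0$ exactly when it vanishes on $W_i$, and in that case $f\in\cF(\xi)$. Thus, if all members of $\cF(\xi)$ vanished on $W_i$, the map $a_j\mapsto b_j$ would satisfy~\eqref{eq: rect}, contrary to our assumption.

We may therefore take for $f_{i+1}$ the \emph{least} member of $\cF(\xi)$ which does not vanish on $W_i$, and for $W_{i+1}$ a component of $\dv(F_{i+1}|_{W_i})$ containing $\xi$. All $f\in\cF(\xi)$ with $f\le f_{i+1}$ vanish on $W_{i+1}$, so the polynomials are selected in increasing order.

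As $\dim W_i=n+1-i$, we reach a vertical $W_r$ with $1\le r\le n+1$. It contains $\xi$, and hence lies over $p$. By construction, it is a component of $Z(S)$ for $S=\{f_1<\cdots<f_r\}$.
\end{proof}

\subsection{Counting primes with a small threshold}

\begin{lemma}
\label{lem: count}
There are at most $n^{(kt-2)n}e^{O(n)}$ primes $p$ with $R(p)<n$.
\end{lemma}

\begin{proof}
It suffices to count the set $\mathcal P$ of such primes with $p\ge n$. A set containing a non-rectifiable set is itself non-rectifiable. So for $p\in\mathcal P$ there is a non-rectifiable $A\subseteq\F_p$ with exactly $n$ elements. Its orderings give $n!$ distinct points. By Lemmas~\ref{lem: witness} and~\ref{lem: grid},
\[
n!\le\sum_{r=1}^{n+1}n^{n+1-r}\sum_{\substack{S\subseteq\cF_n\\ \#S=r}}\ \sum_W\deg W,
\]
where $W$ runs through the components of $Z(S)$ lying over $p$. We multiply by $\log p$ and sum over $p\in\mathcal P$. Lemmas~\ref{lem: BGS}(a) and~\ref{lem: height} give
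\begin{equation}
\label{eq: double}
n!\sum_{p\in\mathcal P}\log p\le\sum_{r=1}^{n+1}n^{n+1-r}\binom{\#\cF_n}{r}t^r(n^2+r\log k).
\end{equation}
For $r\le n+1$, it follows from~\eqref{eq: Fn} and from $n^r/r!\le e^n$ that
\[
\binom{\#\cF_n}{r}\le e^{O(n)}\frac{n^{ktr}}{r!}\le e^{O(n)}n^{(kt-1)r}.
\]
Hence the $r$th term on the right-hand side of~\eqref{eq: double} is at most
\[
e^{O(n)}n^{n+1+(kt-2)r}\le e^{O(n)}n^{(kt-1)n}.
\]
Summing over $r$ and dividing by $n!\ge(n/e)^n$, we obtain the result.
\end{proof}

\subsection{Chains}
We now turn to upper bounds on $R(p)$.

\begin{definition}
A $p$-chain of length $L$ is a sequence $z_1,\ldots,z_L$ of rational numbers with denominators prime to $p$ such that, for each $i$, there is a bounded polynomial $f_i$ for which $z_i$ is the only complex root of $f_i(z_1,\ldots,z_{i-1},X)$.
\end{definition}

Since $k\ge3$ and $t\ge2$, one can append to a $p$-chain the number $0$ or $1$, or the sum, difference or product of two of its terms. One can also append the quotient of a term by another term which is an integer prime to $p$. In particular, using its binary expansion, any integer $w$ can be included at the cost of $O(\log(|w|+2))$ terms.

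\begin{lemma}
\label{lem: chain}
If the integer $p$ occurs in a $p$-chain of length $L$, then $R(p)<L$.
\end{lemma}

\begin{proof}
Let $A\subseteq\F_p$ consist of the reductions $\overline z_1,\ldots,\overline z_L$, and assume that $\varphi:A\to\C$ satisfies~\eqref{eq: rect}. From $f_i(\overline z_1,\ldots,\overline z_i)=0$ we get $f_i(\varphi(\overline z_1),\ldots,\varphi(\overline z_i))=0$, so by induction $\varphi(\overline z_i)=z_i$ for all $i$. Taking $z_i=p$ gives $\varphi(0)=p$. However, the bounded polynomial $X$ forces $\varphi(0)=0$. Thus $A$ is not rectifiable.
\end{proof}

\subsection{A system of digits}
\label{sec: digits}
As in~\cite{Bra,Mor}, we precompute a small table and then use a Horner-type recursion. Our recursion has the shape
\[
Dz=\ell Mz'+P,
\]
where $z$ is the new term and $z'$ is the previous one. Each of $D$ and $\ell M$ is a product of $t-1$ table entries, and $P$ is a sum of $k-2$ products of $t$ entries. Altogether $kt-2$ entries are involved, and the table is designed so that the choice of each of them carries nearly full information.

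We fix an integer $u\ge2$, assume that $p$ is large in terms of $k$, $t$ and $u$, and set
\[
v=u(t-1),\qquad y=\bigl\lfloor(\log p)^{1/(u+4)}\bigr\rfloor .
\]
Let $\cQ_1$ and $\cQ_2$ be the sets of primes in $(y,2y]$ and in $(2y,4y]$, respectively. For $i=1,2$, let $\Pi_i$ be the product of all primes in $\cQ_i$, and let $\cD_i$ be the set of products of $v$ distinct primes from $\cQ_i$. By the prime number theorem,
\begin{equation}
\label{eq: PNT}
\log\Pi_i\ll y\qquad\text{and}\qquad\#\cD_i\gg(y/\log y)^v .
\end{equation}
We also choose distinct primes $\ell_1,\ldots,\ell_{k-2}$ with
\[
y^{v+ut-1}\le\ell_1\le2y^{v+ut-1},\qquad y^{ut-1}\le\ell_j\le2y^{ut-1}\quad(j\ge2),
\]
and put $\ell=\ell_1\cdots\ell_{k-2}$. All these primes exceed $4y$.

The following statement is proved in Appendix~\ref{app: cover} by the usual method of random translates.

\begin{lemma}
\label{lem: cover}
Let $G$ be an abelian group of order $g\ge2$, written multiplicatively, let $V\subseteq G$, and let $m$ be an integer with
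\[
m>2\log g\qquad\text{and}\qquad(m/2)^t\,\#V>g\log g .
\]
Then $G=VU_1\cdots U_t$ for some sets $U_1,\ldots,U_t\subseteq G$ with at most $m$ elements each.
\end{lemma}

We apply it to $G=\F_{\ell_j}^*$ with $m=y^u$. For $j\ge2$ we take $V=\{1\}$. For $j=1$ we take $V=\{D^{-1}:~D\in\cD_1\}$, which has $\#\cD_1$ elements because $(2y)^v<\ell_1$. In view of~\eqref{eq: PNT}, the hypotheses hold in both cases. After adjoining zero, we obtain sets $U_{j,1},\ldots,U_{j,t}\subseteq\F_{\ell_j}$ of size at most $y^u+1$ such that
\begin{equation}
\label{eq: cover}
\F_{\ell_1}=\bigcup_{D\in\cD_1}D^{-1}U_{1,1}\cdots U_{1,t},\qquad\F_{\ell_j}=U_{j,1}\cdots U_{j,t}\quad(j\ge2).
\end{equation}

The next lemma shows that divisibility by some element of $\cD_2$ can be arranged with few choices, however large $v$ is.

\begin{lemma}
\label{lem: perturb}
There is a set $E$ of at most $y^2$ residues modulo $\Pi_2$ with the following property. For all integers $\alpha$ and $\beta$ with $\gcd(\beta,\Pi_2)=1$, there are $\eta\in E$ and $M\in\cD_2$ such that $\alpha\equiv\beta\eta\pmod M$.
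\end{lemma}

\begin{proof}
Fix $\alpha$ and $\beta$, and let $\eta$ be uniformly distributed modulo $\Pi_2$. The events $q\mid\alpha-\beta\eta$, $q\in\cQ_2$, are independent and have probabilities $1/q$. By~\eqref{eq: PNT}, exactly $v$ of them occur with probability at least
\[
\frac{\#\cD_2}{(4y)^v}\prod_{q\in\cQ_2}\Bigl(1-\frac1q\Bigr)\gg(\log y)^{-v},
\]
and thus with probability at least $y^{-1/2}$. If $E$ consists of $y^2$ independent samples, it fails for the given pair with probability at most $\exp(-y^{3/2})$. Only the residues of $\alpha$ and $\beta$ modulo $\Pi_2$ matter, and $\Pi_2^2=\exp(O(y))$. So some choice of $E$ serves all pairs.
\end{proof}

For $1\le j\le k-2$ and $1\le s\le t$, let $T_{j,s}$ be the set of integers $w\in[0,\ell\Pi_2)$ such that
\begin{itemize}
\item the residue of $w$ modulo $\ell_j$ lies in $U_{j,s}$;
\item $w$ is divisible by $\ell/\ell_j$;
\item the residue of $w$ modulo $\Pi_2$ is $0$ if $j\ge2$, is $1$ if $j=1$ and $s<t$, and lies in $E$ if $(j,s)=(1,t)$.
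\end{itemize}
By the Chinese remainder theorem, $\#T_{j,s}\ll y^{u+2}$. By a \emph{digit} we mean an integer of the form
\begin{equation}
\label{eq: digit}
P=\sum_{j=1}^{k-2}w_{j,1}\cdots w_{j,t},\qquad w_{j,s}\in T_{j,s}.
\end{equation}
Every digit satisfies $0\le P\le H$, where $H=k(\ell\Pi_2)^t=\exp(O(y))$.

\begin{lemma}
\label{lem: step}
Let $a$ be an integer, and let $b$ be a positive multiple of $\Pi_1$ all of whose prime divisors lie in $\cQ_1$. Then there are $D\in\cD_1$, $M\in\cD_2$ and a digit $P$ such that
\[
b'=\frac bD\qquad\text{and}\qquad a'=\frac{a-Pb'}{\ell M}
\]
are integers. They satisfy
\begin{equation}
\label{eq: step}
D\cdot\frac ab=\ell M\cdot\frac{a'}{b'}+P .
\end{equation}
\end{lemma}

\begin{proof}
For the digit~\eqref{eq: digit} we have
\[
P\equiv w_{j,1}\cdots w_{j,t}\pmod{\ell_j}\qquad\text{and}\qquad P\equiv w_{1,t}\pmod{\Pi_2}.
\]
The residues of the $w_{j,s}$ in $U_{j,s}$, and that of $w_{1,t}$ in $E$, can be prescribed independently. Note also that $\gcd(b,\ell\Pi_2)=1$.

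By~\eqref{eq: cover}, we can choose $D\in\cD_1$ and the residues modulo $\ell_1$ so that $D^{-1}P\equiv ab^{-1}\pmod{\ell_1}$. Since $D$ divides $\Pi_1$, the number $b'=b/D$ is an integer, and $a\equiv Pb'\pmod{\ell_1}$. With $D$ now fixed, \eqref{eq: cover} allows us to arrange that $a\equiv Pb'\pmod{\ell_j}$ for each $j\ge2$. Finally, Lemma~\ref{lem: perturb} with $\alpha=a$ and $\beta=b'$ provides a residue modulo $\Pi_2$ and $M\in\cD_2$ with $a\equiv Pb'\pmod M$. These moduli are pairwise coprime, so $a'$ is an integer. Dividing $a=\ell Ma'+Pb'$ by $b'$ gives~\eqref{eq: step}.
\end{proof}

\subsection{A short chain for $p$}

\begin{lemma}
\label{lem: short}
For fixed $u\ge2$ and $p\to\infty$, the integer $p$ occurs in a $p$-chain of length at most
\[
\Bigl(\frac{u+4}{u(kt-2)-k}+o(1)\Bigr)\frac{\log p}{\log\log p}.
\]
\end{lemma}

\begin{proof}
Put $B=\Pi_1^{y^2}=\exp(O(y^3))$ and $\Lambda=\ell y^v$. Then $\ell M\ge\Lambda$ for all $M\in\cD_2$, and
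\begin{equation}
\label{eq: Lambda}
\Lambda\ge y^{2v+(k-2)(ut-1)}\ge y^{u(kt-2)-k}.
\end{equation}

We first descend from $p$ to a small integer. A \emph{round} starts from a pair $(a,B)$ and consists of $y^2$ consecutive steps $(a,b)\mapsto(a',b')$ given by Lemma~\ref{lem: step}. A step lowers the exponent of each prime in $b$ by at most one, so $\Pi_1\mid b$ before every step, as that lemma requires. The round ends with a pair $(a^*,b^*)$ in which $b^*\mid B$. The next round starts from $(a^*,B)$.

We start from $(p,B)$ and make $N$ steps in all, where $N$ is the least multiple of $y^2$ with $\Lambda^N\ge p$. Thus
\begin{equation}
\label{eq: N}
N\le\frac{\log p}{\log\Lambda}+y^2 .
\end{equation}
In each step $|a'|\le(|a|+HB)/\Lambda$. Therefore the last numerator $\widetilde a$ satisfies
\[
|\widetilde a|\le p\Lambda^{-N}+HB\le1+HB=\exp(O(y^3)).
\]

We now build the chain by reversing this descent. It begins with a table which contains
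\begin{itemize}
\item all elements of the sets $T_{j,s}$;
\item all products of $u$ distinct primes from $\cQ_1$;
\item all products of $u$ distinct primes from $\cQ_2$, and these products multiplied by $\ell$;
\item the powers $q^i$ with $q\in\cQ_1$ and $0\le i\le y^2$;
\item the numbers $B$, $\widetilde a$ and $\widetilde a/B$.
\end{itemize}
The first three items comprise $O(y^{u+2})$ integers of size $\exp(O(y))$, each of which costs $O(y)$ terms. The fourth item costs $O(y^3)$ terms by repeated multiplication, and the fifth costs $O(y^3)$ terms as well. So the table takes $O(y^{u+3})$ terms.

Consider a round leading from $(a,B)$ to $(a^*,b^*)$, and suppose that $a^*/B$ is already in the chain. The integer $B/b^*$ is a product of at most $y$ prime powers from the table. Hence at most $y$ multiplications produce $a^*/b^*$.

We then undo the $y^2$ steps of the round, one at a time. As $v=u(t-1)$, each of the numbers $D$ and $\ell M$ in~\eqref{eq: step} is a product of $t-1$ table entries. By~\eqref{eq: digit}, the relation~\eqref{eq: step} is therefore an instance of the bounded polynomial
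\[
Y_1\cdots Y_{t-1}X-Y_1'\cdots Y_{t-1}'X'-\sum_{j=1}^{k-2}Y_{j,1}\cdots Y_{j,t},
\]
with $X=a/b$, $X'=a'/b'$ and table entries in place of all other variables. Since $D\ne0$, it determines $X$ uniquely. So each step is undone with a single new term, and we arrive at $a/B$ after at most $y^2+y$ terms for the whole round.

Once all rounds are undone, the chain contains $p/B$, and one more multiplication gives $p$. All denominators divide $B$, whose prime factors are at most $2y<p$. We have thus obtained a $p$-chain of length at most
\[
N(1+1/y)+O(y^{u+3}).
\]
Here $y^{u+3}\le(\log p)/y=o(\log p/\log\log p)$ and $\log y\sim(\log\log p)/(u+4)$. It remains to use~\eqref{eq: Lambda} and~\eqref{eq: N}.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm: main}}
By Lemmas~\ref{lem: chain} and~\ref{lem: short}, for every $u\ge2$,
\[
\limsup_{p\to\infty}\frac{R(p)\log\log p}{\log p}\le\frac{u+4}{u(kt-2)-k}.
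\]
Letting $u\to\infty$ proves~(i).

For~(ii), we take
\[
n=\Bigl\lceil\frac{1-\varepsilon}{kt-2}\cdot\frac{\log x}{\log\log x}\Bigr\rceil .
\]
The function $\log z/\log\log z$ increases for $z\ge16$. So every prime $p\in[16,x]$ for which the inequality in~(ii) fails has $R(p)<n$. By Lemma~\ref{lem: count}, the number of such primes is at most
\[
n^{(kt-2)n}e^{O(n)}=x^{1-\varepsilon+o(1)}.
\]
The last assertion of the theorem follows from~(i),~(ii) and the prime number theorem, on letting $\varepsilon$ tend to zero sufficiently slowly.

\section{Concluding remark}

Our results do not determine the order of $R(p)$ for every individual prime. By Theorem~\ref{thm: all}, the exceptional set in Theorem~\ref{thm: main}(ii) is infinite if there are infinitely many Mersenne primes. We do not know how to prove unconditionally that it is infinite. Doing so seems to require very large prime divisors of integers which have very short algebraic descriptions.

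\appendix

\section{Proof of Lemma~\ref{lem: cover}}
\label{app: cover}

Let $V'\subseteq G$ have density $\delta=\#V'/g$, and let $U$ consist of $m$ independent uniformly distributed elements of $G$. A given element of $G$ lies outside $V'U$ with probability $(1-\delta)^m\le e^{-m\delta}$. Hence, for some choice of $U$,
\begin{equation}
\label{eq: uncovered}
\#(G\setminus V'U)\le ge^{-m\delta}.
\end{equation}
In particular, the density of $V'U$ is at least
\[
1-e^{-m\delta}\ge\min\{m\delta/2,\,1/2\}.
\]
We have $m\ge2$, so applying this $t-1$ times we find $U_1,\ldots,U_{t-1}$ for which $V'=VU_1\cdots U_{t-1}$ has density
\[
\delta\ge\min\bigl\{(m/2)^{t-1}\#V/g,\ 1/2\bigr\}.
\]
The hypotheses of the lemma now give $m\delta>\log g$. For this $V'$ the right-hand side of~\eqref{eq: uncovered} is less than one, and the corresponding set $U_t=U$ satisfies $V'U_t=G$.

\section{Proof of Theorem~\ref{thm: all}}
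\label{app: all}

Let $n=R(p)+1$, so that $\F_p$ has a non-rectifiable subset with exactly $n$ elements. By Lemma~\ref{lem: witness}, some cycle $Z(S)$ with $\#S\le n+1$ has a component lying over $p$. Lemmas~\ref{lem: BGS}(a) and~\ref{lem: height} then yield the explicit inequality
\[
\log p\le t^{n+1}\bigl(n^2+(n+1)\log k\bigr).
\]
Consequently $n\log t\ge\log\log p-O(\log(n+1))$. This gives the lower bound when $n\le2\log\log p$, and for larger $n$ that bound is trivial.

Now let $p=2^m-1$. We use the method of Brauer~\cite{Bra}. Let $s$ be the least positive integer with $t^s\ge\sqrt{\log m}$. We start a $p$-chain with the numbers $2^d$, $0\le d<t^s$, and write $m$ in base $t^s$. The polynomial $X-Y^t$ is bounded, so for $0\le d<t^s$ we can pass from $2^c$ to $2^{ct^s+d}$ with $s+1$ terms: we take the $t$th power $s$ times and then multiply by $2^d$. In this way we reach $2^m$, and then $p$, with at most
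\[
t^s+(s+1)\Bigl(\frac{\log m}{s\log t}+1\Bigr)+O(1)=(1+o(1))\frac{\log m}{\log t}
\]
terms. Since $\log m=\log\log p+O(1)$, the upper bound follows from Lemma~\ref{lem: chain}.

\begin{thebibliography}{99}

\bibitem{BLR} Y. F. Bilu, V. F. Lev and I. Z. Ruzsa, Rectification principles in additive number theory, \emph{Discrete Comput. Geom.} \textbf{19} (1998), 343--353.

\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, Heights of projective varieties and positive Green forms, \emph{J. Amer. Math. Soc.} \textbf{7} (1994), 903--1027.

\bibitem{Bra} A. Brauer, On addition chains, \emph{Bull. Amer. Math. Soc.} \textbf{45} (1939), 736--739.

\bibitem{DOSS} C. D'Andrea, A. Ostafe, I. E. Shparlinski and M. Sombra, Reductions modulo primes of systems of polynomial equations and algebraic dynamical systems, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 1169--1198.

\bibitem{Gro} C. Grosu, $\F_p$ is locally like $\C$, \emph{J. London Math. Soc.} \textbf{89} (2014), 724--744.

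\bibitem{KMS} B. Kerr, J. Mello and I. E. Shparlinski, An effective local-global principle and additive combinatorics in finite fields, \emph{J. Anal. Math.} (2024).

\bibitem{KPS} T. Krick, L. M. Pardo and M. Sombra, Sharp estimates for the arithmetic Nullstellensatz, \emph{Duke Math. J.} \textbf{109} (2001), 521--598.

\bibitem{Lev} V. F. Lev, The rectifiability threshold in abelian groups, \emph{Combinatorica} \textbf{28} (2008), 491--497.

\bibitem{dMS} W. de Melo and B. F. Svaiter, The cost of computing integers, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 1377--1378.

\bibitem{Mor} C. G. T. de A. Moreira, On asymptotic estimates for arithmetic cost functions, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 347--353.

\bibitem{Tao} T. Tao, Rectification and the Lefschetz principle, blog post, \emph{What's new}, 2013.

\bibitem{VWW} V. H. Vu, M. M. Wood and P. M. Wood, Mapping incidences, \emph{J. London Math. Soc.} \textbf{84} (2011), 433--445.

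\end{thebibliography}

\end{document}
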